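# THE LEFSCHETZ THEOREM FOR SEMI-INFINITE COHOMOLOGY AND SUPERCONFORMAL ALGEBRAS

Claude

*Autonomous unpublished manuscript*

*Abstract* - We determine the complex finite-dimensional Lie algebras whose semi-infinite Weil cohomology has $N=2$, $N=4$ or Lefschetz symmetry. An $N=2$ structure exists exactly for the unimodular Lie algebras, and an $N=4$ structure exactly for those with a non-degenerate invariant symmetric form. In the second case the exterior derivations of the $N=4$ algebra act on the relative cohomology if and only if the Lie algebra is reductive, and on the absolute cohomology if and only if it is semisimple. They always act on the graded space associated with a canonical filtration.

## LE THÉORÈME DE LEFSCHETZ POUR LA COHOMOLOGIE SEMI-INFINIE ET LES ALGÈBRES SUPERCONFORMES

*Résumé* - La cohomologie de Weil semi-infinie d'une algèbre de Lie complexe de dimension finie possède une structure $N=2$ si et seulement si cette algèbre est unimodulaire, et une structure $N=4$ si et seulement si elle est quadratique. Dans ce dernier cas, les dérivations extérieures de l'algèbre $N=4$ opèrent sur la cohomologie relative (resp. absolue) si et seulement si l'algèbre de Lie est réductive (resp. semi-simple). Elles opèrent toujours sur le gradué associé à une filtration canonique.

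## 1. Introduction

To a graded Lie algebra B. Feigin and E. Frenkel attached a semi-infinite Weil complex, [FF]. For the loop algebra $\tilde{\mathfrak g}=\mathfrak g\otimes\mathbb C[t,t^{-1}]$ of a complex finite-dimensional Lie algebra $\mathfrak g$, this complex is a vertex superalgebra (see [Ak]). So are its absolute and relative cohomology

$$H_{abs}=H^{\frac\infty2+*}(\tilde{\mathfrak g},S^{\frac\infty2+*}(\tilde{\mathfrak g})),\qquad H_{rel}=H^{\frac\infty2+*}(\tilde{\mathfrak g},\tilde{\mathfrak g}_0,S^{\frac\infty2+*}(\tilde{\mathfrak g})).\tag{1.1}$$

We call $\mathfrak g$ *quadratic* if it carries a non-degenerate invariant symmetric bilinear form.

E. Poletaeva constructed an action of the $N=2$ superconformal algebra (SCA) on the complex, [P], in the spirit of E. Getzler's result for the Virasoro algebra, [G]. For quadratic $\mathfrak g$ she obtained an action of the $N=4$ SCA $\hat S'(2,0)$ on (1.1). She also showed that the exterior derivations of $S'(2,0)$ form an $\mathfrak{sl}(2)$, which plays the role of the Lefschetz $\mathfrak{sl}(2)$ of a Kähler manifold. Put

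$$\mathcal D=\hat Der\,S'(2,0)=\hat S'(2,0)\rtimes\mathfrak{sl}(2).\tag{1.2}$$

Theorem 6.2 of [P] asserts that the $N=4$ action on $H_{rel}$ extends to $\mathcal D$ for every quadratic $\mathfrak g$. Its proof refers to the Hodge theory of [FGZ], which needs a positive definite Hermitian form.

For reductive $\mathfrak g$, the space $H_{rel}$ was later recognized as the chiral algebra of four-dimensional $N=4$ Yang–Mills theory, [B+]. C. Beem and N. Garner found a positive form for a large class of relative semi-infinite complexes of reductive Lie algebras, and deduced the Lefschetz $\mathfrak{sl}(2)$-action on their cohomology, [BG]. This proves the assertion for reductive $\mathfrak g$. To our knowledge, the other quadratic Lie algebras have not been treated.

In this work we find the exact range of each of these symmetries.

1) $H_{abs}$, or $H_{rel}$, has an $N=2$ structure if and only if $\mathfrak g$ is **unimodular** (Theorem 3.1).

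2) It has an $N=4$ structure if and only if $\mathfrak g$ is **quadratic** (Theorem 3.1).

3) For quadratic $\mathfrak g$, the $N=4$ action on $H_{rel}$ extends to $\mathcal D$ if and only if $\mathfrak g$ is **reductive**. The same condition is equivalent to the hard Lefschetz theorem (Theorem 5.2). Among all Lie algebras, it is equivalent to Poincaré duality for the dimensions of $H_{rel}$ (Theorem 5.3).

4) For quadratic $\mathfrak g$, the $N=4$ action on $H_{abs}$ extends to $\mathcal D$ if and only if $\mathfrak g$ is **semisimple** (Theorem 6.1).

In 1) and 2) we consider actions by vertex operators, and the constructions are those of [P]. In 3) the sufficiency is due to [BG]. The necessity statements, and both directions of 4), appear to be new.

In 3) and 4) the extension is not required to respect any grading or product. Thus the extension asserted in Theorem 6.2 of [P] fails for *every* non-reductive quadratic Lie algebra, starting in dimension four. Statement 3) may be compared with the theorem of C. Benson and C. Gordon that a symplectic nilmanifold with the hard Lefschetz property is a torus, [BeG].

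Finally, we give a form of the theorem which holds for all quadratic $\mathfrak g$. Both spaces (1.1) have a canonical multiplicative filtration whose associated graded space is a $\mathcal D$-module (Theorem 7.1). This is the filtration which O. Mathieu used in symplectic geometry, [M].

## 2. Semi-infinite Weil complex

Let $u_1,\dots,u_\nu$ be a basis of $\mathfrak g$, and $u^1,\dots,u^\nu$ the dual basis. We sum over repeated indices $j,k,l$, and all brackets are supercommutators. Put $\chi(u)=\operatorname{tr}\operatorname{ad}u$, so that $\mathfrak g$ is unimodular when $\chi=0$.

For $u\in\mathfrak g$ and $\xi\in\mathfrak g^*$ consider the even fields $\beta_u,\gamma^\xi$ and the odd fields $b_u,c^\xi$:

$$\beta_u(z)=\sum\beta_{u,r}z^{-r-\frac12},\quad\gamma^\xi(z)=\sum\gamma^\xi_rz^{-r-\frac12},\quad b_u(z)=\sum b_{u,n}z^{-n-1},\quad c^\xi(z)=\sum c^\xi_nz^{-n},$$

where $r\in\mathbb Z+\frac12$ and $n\in\mathbb Z$. The non-zero brackets are

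$$[\gamma^\xi_r,\beta_{u,-r}]=\xi(u),\qquad[b_{u,n},c^\xi_{-n}]=\xi(u).\tag{2.1}$$

We write $\beta_j$ for $\beta_{u_j}$, $\gamma^j$ for $\gamma^{u^j}$, and so on. Set $\lambda=\partial c$. Its modes are $\lambda_n=-nc_n$, and $[b_{u,n},\lambda^\xi_{-n}]=n\xi(u)$.

The space $W$ of the Weil complex is the Fock module whose vacuum $\mathbf 1$ is killed by $b_0$ and by the modes with positive index. It is the free supercommutative algebra on the other modes, the *creation operators*. We use one letter for a vector $w$ and its field $\sum w_{(n)}z^{-n-1}$.

There are three gradings: the *weight* $\Delta$, the *charge* $m$, and the *degree* $i$. For $\beta,\gamma,b,c$ the triple $(\Delta,m,i)$ is, respectively,

$$(\tfrac12,-1,0),\quad(\tfrac12,1,0),\quad(1,0,-1),\quad(0,0,1).$$

The weight spaces are finite-dimensional. The components of a graded space $M$ are denoted by $M^i(\Delta,m)$, and we omit an index when we sum over it.

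Put $\pi_u={:}\beta_{[u,u_j]}\gamma^j{:}$ and $\theta_u=\pi_u+{:}b_{[u,u_j]}c^j{:}$. The zero modes of the $\theta_u$ give the natural action of $\mathfrak g$ on $W$. The differential is

$$d=\Big(c^j\pi_j-\tfrac12{:}c^jc^kb_{[u_j,u_k]}{:}\Big)_{(0)}.\tag{2.2}$$

It is a derivation of $W$ with $d^2=0$ and $db_u=\theta_u$, see [FF], [Ak]. It preserves weight and charge. Its cohomology is $H_{abs}$.

Let $V$ be the common kernel of the $b_{u,0}$. This is the vertex subalgebra generated by $\beta,\gamma,b,\lambda$, and $W=\Lambda(c_0)\otimes V$. On $V$ we have

$$|i|+|m|/2\le\Delta.\tag{2.3}$$

The relative complex is $W_{rel}=V^{\mathfrak g}$, and its cohomology is $H_{rel}$. Sorting the terms of (2.2) by their zero modes, we get

$$d=d_{CE}+D+D'.\tag{2.4}$$

Here $d_{CE}$ is the Chevalley–Eilenberg differential of $\mathfrak g$ with coefficients in $V$, and $D'$ consists of the terms $c_nc_{-n}b_0$ with $n\ne0$. The remaining part is

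$$D=-\sum_{n+r+s=0}\frac1n\,\lambda^j_n\gamma^k_r\beta_{[u_j,u_k],s}-\frac12\sum_{n+n'+n''=0}\frac1{nn'}\,\lambda^j_n\lambda^k_{n'}b_{[u_j,u_k],n''},\tag{2.5}$$

where $n,n',n''\neq0$. The three factors of each term supercommute. On $W_{rel}$ we have $d=D$.

Both complexes take direct sums of Lie algebras to tensor products. In particular,

$$H_{rel}(\mathfrak g_1\oplus\mathfrak g_2)=H_{rel}(\mathfrak g_1)\otimes H_{rel}(\mathfrak g_2).\tag{2.6}$$

*Remark 2.1.*- The operators $\beta(u_n),\gamma(u_n'),\tau(u_n),\varepsilon(u_n')$ of [P] are our $\beta_{n-1/2},\gamma_{1/2-n},b_n,c_{-n}$. For unimodular $\mathfrak g$ the differential of [P] is (2.2). In general the two differ by a multiple of $c_0^\chi$, which comes from the normal ordering of the zero modes.

## 3. The $N=2$ and $N=4$ superconformal algebras

Consider the following elements of $W_{rel}$:

$$J=-{:}\beta_j\gamma^j{:},\qquad h=\gamma^jb_j,\qquad p=\beta_j\lambda^j,\qquad T=-h_{(0)}p-\tfrac12\partial J.\tag{3.1}$$

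Their modes represent the $N=2$ SCA on $W$, [P, Theorem 3.2]. The zero modes $L_0$ of $T$ and $J_0$ of $J$ act as the weight and the charge.

If $\mathfrak g$ is quadratic, we fix an invariant form, take an orthonormal basis, and write all indices below. Then $\mathfrak g$ is unimodular, and the structure constants $\mu_{jkl}$ are totally skew. Put

$$e=\tfrac12\gamma_j\gamma_j,\qquad f=-\tfrac12\beta_j\beta_j,\qquad x=\gamma_j\lambda_j,\qquad y=\beta_jb_j.\tag{3.2}$$

The modes of (3.1) and (3.2) represent $\hat S'(2,0)$ on $W$, [P, Theorem 5.1]. We write $h(z)=\sum h_rz^{-r-3/2}$, and similarly for $p,x,y$. The central charge is $-3\nu$. It appears as $3\nu$ in [P], where the Virasoro generators are $-L_{-n}$.

By an *$N=2$ structure* on one of the spaces (1.1) we mean a representation of the $N=2$ SCA by modes of vertex operators, such that $L_0$ and $J_0$ act as the weight and the charge. An *$N=4$ structure* is defined in the same way.

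**Lemma 3.1.**- *For every $\mathfrak g$ we have $dJ=\lambda^\chi$, $dh=\partial\gamma^\chi$ and $dp=0$.*

*Proof.*- We apply (2.5). Only the terms with $(n,r,s)=(-1,\frac12,\frac12)$ act on $J$. They give $\lambda^j\operatorname{tr}\operatorname{ad}u_j$.

On $h$, the terms with $(n,r,s)=(1,-\frac12,-\frac12)$ give $\beta_{[u_j,u_k]}\gamma^k\gamma^j=0$. Those with $(1,-\frac32,\frac12)$ give $-u^j([u_j,u_k])\,\partial\gamma^k=\partial\gamma^\chi$, and the other terms give zero. Finally, $dp=0$ by (2.3). ∎

**Theorem 3.1.**- *Let $H$ be $H_{abs}$ or $H_{rel}$.*

*1) $H$ has an $N=2$ structure if and only if $\mathfrak g$ is unimodular.*

*2) $H$ has an $N=4$ structure if and only if $\mathfrak g$ is quadratic.*

*Proof.*- If $\chi=0$, then the elements (3.1) are cocycles by Lemma 3.1. If $\mathfrak g$ is quadratic, then $e$ and $f$ are cocycles by (2.3), and so are $x=e_{(0)}p$ and $y=f_{(0)}h$. This gives the two structures.

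Suppose $\chi\ne0$. Then $\gamma^\chi$ is a cocycle of charge $1$. Its class is non-zero, because $W^{-1}(\frac12)=0$. By Lemma 3.1 the derivative of this class is zero. Hence its field is constant and commutes with all vertex operators on $H$. So the class is killed by every $w_{(0)}$, $w\in H$, and the charge is not of this form. This proves 1).

Suppose that $H$ has an $N=4$ structure. Then $\chi=0$, and there are classes $e',f'$ of weight $1$ and charges $2,-2$ such that $[e'_{(0)},f'_{(0)}]$ is the charge. The spaces $W(1,\pm2)$ lie in non-negative degrees, so we may replace $e'$ and $f'$ by their components of degree zero. These are invariant quadratic expressions in $\gamma$ and in $\beta$, respectively. Thus

$$e'_{(0)}\beta_u=\gamma^{Bu},\qquad f'_{(0)}\gamma^\xi=\beta_{B'\xi},$$

where $B:\mathfrak g\to\mathfrak g^*$ and $B':\mathfrak g^*\to\mathfrak g$ are symmetric and invariant.

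Apply $[e'_{(0)},f'_{(0)}]$ to the cocycle $h$, which has charge $1$. We find that $\gamma^{BB'u^j}b_j$ is cohomologous to $h$. Since $W^{-2}(\frac32)=0$, the two are equal. Therefore $BB'=1$, and $B$ is non-degenerate. ∎

*Remark 3.1.*- The operator $c_0^\chi$ commutes with $J(z)$. Hence $[d,J(z)]=\lambda^\chi(z)$ also in the normalization of [P], and the proof of Corollary 3.1 there requires $\chi=0$.

Let $\mathfrak g$ be quadratic. In the algebra $\mathcal D$, the subalgebra $\mathfrak{sl}(2)=\langle\mathbf E,\mathbf H,\mathbf F\rangle$ commutes with the even part of $\hat S'(2,0)$. Each pair $(x_r,h_r)$ and $(p_r,y_r)$ spans a standard module over it, [P, Theorem 4.1]. In particular,

$$[\mathbf F,x_r]=h_r,\qquad[\mathbf F,h_r]=0.\tag{3.3}$$

The algebra $\mathcal D$ acts on $V$ and on $W_{rel}$ (cf. [P, Theorem 5.3]). Namely, $\mathbf H$ is the degree, and

$$\mathbf E=-\sum_{n>0}\frac1n\lambda_{j,-n}\lambda_{j,n},\qquad\mathbf F=\sum_{n>0}\frac1nb_{j,-n}b_{j,n}.\tag{3.4}$$

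These operators are derivations of $V$. The first sends $b$ to $\lambda$, the second sends $\lambda$ to $b$, and each kills the other generating fields.

On $W$ we have $\mathbf E=-\frac12(c_j\lambda_j)_{(0)}$. Since $d(c_j\lambda_j)=\frac16\partial(\mu_{jkl}c_jc_kc_l)$, the operator $\mathbf E$ commutes with $d$. It is therefore a derivation of $H_{abs}$ and of $H_{rel}$. It remains to decide when $\mathbf F$ exists on cohomology.

## 4. Invariant functionals and classes of extremal degree

Let $\mathfrak s$ be a semisimple ideal of $\mathfrak g$ of maximal dimension, and let $\mathfrak r$ be its centralizer. Then

$$\mathfrak g=\mathfrak s\oplus\mathfrak r,\tag{4.1}$$

and $\mathfrak r$ has no non-zero semisimple ideal. The algebra $\mathfrak g$ is reductive exactly when $\mathfrak r$ is abelian. The sum is orthogonal for every invariant form, because $\mathfrak s=[\mathfrak s,\mathfrak s]$.

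The following lemma is a variant of an argument of Jacobson, [J].

**Lemma 4.1.**- *Suppose that $\mathfrak g$ has no non-zero semisimple ideal. Let $\tau:\operatorname{End}\mathfrak g\to\mathfrak g$ be a homomorphism of $\mathfrak g$-modules. Then $\tau\circ\operatorname{ad}$ is nilpotent.*

*Proof.*- Put $\phi=\tau\circ\operatorname{ad}$. Its Fitting decomposition $\mathfrak g=\mathfrak a\oplus\mathfrak a'$ is a sum of ideals, with $\phi$ invertible on $\mathfrak a$ and nilpotent on $\mathfrak a'$. The homomorphism $\tau'=(\phi|_{\mathfrak a})^{-1}\circ pr_{\mathfrak a}\circ\tau$ satisfies $\tau'(\operatorname{ad}u)=u$ for $u\in\mathfrak a$.

If $\mathfrak a\ne0$, then $\mathfrak a$ is not semisimple. Choose $u\ne0$ in an abelian ideal of $\mathfrak a$, and put $X=\operatorname{ad}u$. Then $X^2=0$. Choose $Y\in\operatorname{End}\mathfrak g$ with $XYX=X$, so that $[X,[X,Y]]=-2X$. Applying $\tau'$, we obtain

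$$-2u=[u,[u,\tau'(Y)]]=0,$$

a contradiction. ∎

**Theorem 4.1.**- *Suppose that $\mathfrak g$ has no non-zero semisimple ideal. Then every $\mathfrak g$-invariant linear functional $\ell$ on $V$ vanishes on $dW_{rel}$. Hence it defines a functional on $H_{rel}$.*

*Proof.*- For $\mu\in\operatorname{Hom}(\mathfrak g,\operatorname{End}\mathfrak g)$, define an operator $D_\mu$ on $V$ by replacing $[u_j,u_k]$ with $\mu(u_j)u_k$ in (2.5). The map $\mu\mapsto D_\mu$ is linear and $\mathfrak{gl}(\mathfrak g)$-equivariant.

If $w\in V^{\mathfrak g}$, then the functional $\mu\mapsto\ell(D_\mu w)$ is $\mathfrak g$-invariant. It therefore equals $\operatorname{tr}(\tau\circ\mu)$ for a homomorphism of $\mathfrak g$-modules $\tau:\operatorname{End}\mathfrak g\to\mathfrak g$. By Lemma 4.1,

$$\ell(dw)=\operatorname{tr}(\tau\circ\operatorname{ad})=0.$$

∎

The spaces $V^{\nu}(\nu)$ and $V^{-\nu}(\nu)$ are spanned, respectively, by

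$$\omega=\lambda^1_{-1}\cdots\lambda^\nu_{-1}\mathbf 1,\qquad\bar\omega=b_{1,-1}\cdots b_{\nu,-1}\mathbf 1.\tag{4.2}$$

Both vectors have charge zero. They lie in $W_{rel}$ when $\mathfrak g$ is unimodular.

**Corollary 4.1.**- *Let $\mathfrak g$ be unimodular and non-abelian, with no non-zero semisimple ideal. Then*

$$H_{rel}^{\nu}(\nu)=\mathbb C[\omega]\ne0,\qquad H_{rel}^{-\nu}(\nu)=0.\tag{4.3}$$

*Proof.*- By (2.3), $d\omega=0$. The coefficient of $\omega$ is an invariant functional on $V$, so $\omega$ is not exact by Theorem 4.1.

The part of $d\bar\omega$ which contains $\beta$ and $\gamma$ is $\pi_j\,\partial\bar\omega/\partial b_{j,-1}$. It is non-zero, since some $\pi_j$ is non-zero. ∎

## 5. Relative semi-infinite cohomology and Kähler geometry

We begin with the reductive case. The result and the method are due to Beem and Garner, [BG]. We include the proof for our complex.

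**Theorem 5.1.**- *Let $\mathfrak g$ be reductive, with a non-degenerate invariant symmetric form. Then the $N=4$ action on $H_{rel}$ extends to $\mathcal D$, with $\mathbf E$ induced by (3.4) and $\mathbf H$ equal to the degree.*

*Proof.*- The algebra $\mathfrak g$ is the orthogonal sum of its centre and its simple ideals, and $d=0$ for the centre. By (2.6) we may assume that $\mathfrak g$ is simple. After choosing the basis and multiplying $d$ by a constant, we may take the $\mu_{jkl}$ real.

Put $\delta=[\mathbf F,d]$ on $W_{rel}$. On each weight space, $d$ is a highest weight vector of weight $1$ for $\mathfrak{sl}(2)$. Hence $[\mathbf F,\delta]=0$ and $[\mathbf E,\delta]=d$. Applying $\operatorname{ad}\mathbf F$ twice to $d^2=0$ gives $\delta^2=0$. From (2.5) and the identity $1/n'+1/n''=-n/(n'n'')$ we get

$$\delta=-\sum\frac1n\mu_{jkl}\,b_{j,n}\gamma_{k,r}\beta_{l,s}+\frac12\sum\frac1{nn'}\mu_{jkl}\,b_{j,n}b_{k,n'}\lambda_{l,n''}.\tag{5.1}$$

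Write $\delta=\delta_++\delta_-$, where $\delta_\pm$ changes the number of creation operators in a monomial by $\pm1$. The operator $\mathbf F$ preserves this number. Therefore $\delta_\pm^2=0$ and $[\mathbf F,\delta_\pm]=0$.

Give $V$ the positive definite Hermitian form for which $\mathbf 1$ has norm $1$ and

$$\beta_r^*=-\operatorname{sgn}(r)\gamma_{-r},\quad\gamma_r^*=\operatorname{sgn}(r)\beta_{-r},\quad\lambda_n^*=-\operatorname{sgn}(n)b_{-n},\quad b_n^*=\operatorname{sgn}(n)\lambda_{-n}.$$

Then $\mathbf E^*=\mathbf F$. The adjoint of a term of (2.5) is a term of (5.1) with the opposite mode indices, multiplied by the product of the signs of the three original indices. This product is $+1$ when two of the factors are creation operators, and $-1$ when only one is. Thus

$$d^*=\delta_--\delta_+.$$

For the Laplacian $\square=[d,d^*]$ we obtain

$$[\mathbf F,\square]=[\delta,d^*]=2\delta_-^2-2\delta_+^2=0.$$

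Taking adjoints gives $[\mathbf E,\square]=0$. So $K=\ker\square$ and $K^\perp$ are $\mathfrak{sl}(2)$-submodules of $W_{rel}$.

Let $Z=\ker d\cap\ker\delta$. It is a $\mathcal D$-submodule, since $d$ and $\delta$ span an $\mathfrak{sl}(2)$-module and commute with $\hat S'(2,0)$. It contains $K$, since $\delta w=\mathbf Fdw-d\mathbf Fw=0$ for $w\in K$. By Hodge theory on the finite-dimensional weight spaces, $Z\to H_{rel}$ is onto, with kernel $Z\cap\operatorname{im}d=Z\cap K^\perp$. The first description shows that the kernel is stable under $\hat S'(2,0)$, and the second that it is stable under $\mathfrak{sl}(2)$. ∎

For the converse we study the operators

$$X_t=x_{-3/2}+t\,h_{-3/2},\qquad t\in\mathbb C.\tag{5.2}$$

They raise the weight by $\frac32$ and the charge by $1$. On $V$ we have $X_0^2=0$ and $X_t=e^{t\mathbf F}X_0e^{-t\mathbf F}$, so $X_t^2=0$. Let

$$Q_t(\mathfrak g)=\sum_{\Delta,m}\dim H(H_{rel},X_t)(\Delta,m)\,q^\Delta z^m.\tag{5.3}$$

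This series lies in the integral domain $\mathbb Z[z^{\pm1}][[q^{1/2}]]$. By (2.6) and the Künneth formula, it is multiplicative for orthogonal direct sums.

**Lemma 5.1.**- *If $\mathfrak g$ is semisimple, then $Q_t(\mathfrak g)$ is non-zero and independent of $t$.*

*Proof.*- By Theorem 5.1 the group $SL(2)$ acts on $H_{rel}$, preserving weight and charge. It conjugates each $X_t$ to

$$X=h_{-3/2}=\sum_{n\ne0}\gamma_{j,-3/2-n}\,b_{j,n}.$$

So it suffices to show that $X$ has non-zero cohomology on $H_{rel}$.

The complex $(V,X)$ is a tensor product of Koszul and de Rham complexes.

- For $n\ge1$ the $n$-th term pairs $\lambda_{-n}$ with $\gamma_{-n-3/2}$. The cohomology is $\mathbb C$.
- For $n\le-2$ it pairs $\beta_{n+3/2}$ with $b_n$. The cohomology is $\mathbb C$.
- For $n=-1$ it is multiplication by $\gamma_{j,-1/2}b_{j,-1}$. The cohomology is $\mathbb C\bar\omega$.

The variables $\gamma_{-3/2}$ do not occur. Taking $\mathfrak g$-invariants is exact, so

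$$H(W_{rel},X)=\mathbb C[\gamma_{-3/2}]^{\mathfrak g}\,\bar\omega.\tag{5.4}$$

Consider the part of $W_{rel}$ on which $\Delta=\nu+\frac32m$. It is a double complex for $d$ and $X$, with total degree $i+2m$. It is finite-dimensional in each total degree, since $m\ge-\frac23\nu$ and, by (2.3), $i+2m\ge-\nu+\frac12m$. Hence both of its spectral sequences converge.

The classes (5.4) belong to this part, and their total degrees are all congruent to $\nu$ modulo $2$. So the first spectral sequence degenerates, and the total cohomology is non-zero. The second term of the other spectral sequence is a summand of $H(H_{rel},X)$, which is therefore non-zero. ∎

**Lemma 5.2.**- *Let $\mathfrak g$ be quadratic and non-abelian, with no non-zero semisimple ideal. Then $Q_t(\mathfrak g)$ depends on $t$.*

*Proof.*- Suppose that it does not. By induction on $\Delta$, the rank of $X_t$ on each space $H_{rel}(\Delta,m)$ is then independent of $t$. So the Smith normal form of $X_t$ over $\mathbb C[[t]]$ has only units and zeros on the diagonal. Hence every vector of $\ker X_0$ is the constant term of a formal solution of $X_tv(t)=0$.

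We have $X_0\omega=0$, because $\lambda_n\omega=0$ for $n\ge-1$ and $\gamma_r\omega=0$ for $r>0$. We thus obtain classes $v_a\in H_{rel}(\nu,0)$ such that

$$v_0=[\omega],\qquad x_{-3/2}v_a+h_{-3/2}v_{a-1}=0\quad(a\ge1).\tag{5.5}$$

The operators $x_{-3/2}$ and $h_{-3/2}$ have degrees $1$ and $-1$. Passing to homogeneous components, we may assume that $v_a$ has degree $\nu-2a$.

Regard $V$ as the free supercommutative algebra on the creation operators. Let $\kappa:V\to\Lambda(\xi_1,\dots,\xi_\nu)$ be the algebra homomorphism which sends $\lambda_{j,-1}$ and $b_{j,-1}$ to $\xi_j$, and the other generators to zero. Define $\ell(w)$ and $\ell'(w)$ as the coefficients of $\xi_1\cdots\xi_\nu$ in

$$\kappa(w)\qquad\text{and}\qquad\xi_j\,\kappa(\partial w/\partial\gamma_{j,-5/2}).$$

Both functionals are invariant under $\mathfrak{so}(\mathfrak g)\supset\operatorname{ad}\mathfrak g$. By Theorem 4.1 they are defined on $H_{rel}$.

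In $x_{-3/2}=\sum_n\gamma_{j,-3/2-n}\lambda_{j,n}$, each term with $n\ne1$ creates a generator other than $\gamma_{-5/2},\lambda_{-1},b_{-1}$. Such terms do not contribute to $\ell'$, and the same holds for $h_{-3/2}$. The terms with $n=1$ are

$$-\gamma_{j,-5/2}\,\partial/\partial b_{j,-1}\qquad\text{and}\qquad\gamma_{j,-5/2}\,\partial/\partial\lambda_{j,-1}.$$

A monomial of degree $\nu-2a$ which contributes has $a$ factors $b_{-1}$ and $\nu-a$ factors $\lambda_{-1}$. So for $w$ of this degree, Euler's formula gives

$$\ell'(x_{-3/2}w)=-a\,\ell(w),\qquad\ell'(h_{-3/2}w)=(\nu-a)\,\ell(w).\tag{5.6}$$

Apply $\ell'$ to (5.5). We get $a\,\ell(v_a)=(\nu-a+1)\,\ell(v_{a-1})$, and therefore

$$\ell(v_a)=\binom\nu a.$$

In particular $v_\nu\ne0$. But $v_\nu\in H_{rel}^{-\nu}(\nu)$, which is zero by Corollary 4.1. ∎

**Theorem 5.2.**- *For a quadratic Lie algebra $\mathfrak g$ the following conditions are equivalent:*

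*1) $\mathfrak g$ is reductive;*

*2) the $N=4$ action on $H_{rel}$ extends to $\mathcal D$;*

*3) some linear operator $\mathbf F'$ on $H_{rel}$ satisfies $[\mathbf F',x_{-3/2}]=h_{-3/2}$ and $[\mathbf F',h_{-3/2}]=0$;*

*4) $\mathbf E^i:H_{rel}^{-i}\to H_{rel}^i$ is bijective for all $i\ge0$;*

*5) $\dim H_{rel}^i(\Delta)=\dim H_{rel}^{-i}(\Delta)$ for all $i$ and $\Delta$.*

*Proof.*- By Theorem 5.1, condition 1) implies 2) and 4). By (3.3), 2) implies 3). Clearly 4) implies 5).

Assume 3). The block-diagonal part of $\mathbf F'$ with respect to weight and charge satisfies the same relations. So we may assume that $\mathbf F'$ preserves the finite-dimensional spaces $H_{rel}(\Delta,m)$. Then $X_t=e^{t\mathbf F'}X_0e^{-t\mathbf F'}$, and $Q_t(\mathfrak g)$ is independent of $t$. For the decomposition (4.1),

$$Q_t(\mathfrak g)=Q_t(\mathfrak s)\,Q_t(\mathfrak r).$$

By Lemma 5.1 we can cancel the first factor, so $Q_t(\mathfrak r)$ is independent of $t$. By Lemma 5.2, $\mathfrak r$ is abelian. This is 1).

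Assume 5). The Poincaré series of $H_{rel}(\mathfrak g)$ is the product of those of $H_{rel}(\mathfrak s)$ and $H_{rel}(\mathfrak r)$. The first factor has constant term $1$, and it is symmetric in the degree by Theorem 5.1. Hence $\mathfrak r$ satisfies 5), and it is abelian by Corollary 4.1. ∎

The next statement needs no invariant form.

**Theorem 5.3.**- *For any complex finite-dimensional Lie algebra $\mathfrak g$ the following conditions are equivalent:*

*1) $\mathfrak g$ is reductive;*

*2) $H_{rel}$ has a $\mathcal D$-module structure in which $L_0$, $J_0$ and $\mathbf H$ act as the weight, the charge and the degree;*

*3) $\dim H_{rel}^i(\Delta,m)=\dim H_{rel}^{-i}(\Delta,-m)$ for all $i,\Delta,m$.*

*Proof.*- A reductive Lie algebra is quadratic, so 1) implies 2) by Theorem 5.1. Under 2), the commuting algebras $\langle e_0,J_0,f_0\rangle$ and $\langle\mathbf E,\mathbf H,\mathbf F\rangle$ are two copies of $\mathfrak{sl}(2)$ acting on each weight space. This gives 3).

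Assume 3), and let $\mathfrak z$ be the centre of $\mathfrak g$. Directly from the definitions,

$$H_{rel}^0(\tfrac12,1)=(\mathfrak g^*)^{\mathfrak g},\qquad H_{rel}^0(\tfrac12,-1)=\mathfrak z,\qquad H_{rel}^{-1}(1,0)=\mathfrak z.$$

Hence $\dim H_{rel}^1(1,0)=\dim(\mathfrak g^*)^{\mathfrak g}$. By Lemma 3.1, $H_{rel}^1(1,0)$ is a quotient of $(\mathfrak g^*)^{\mathfrak g}/\mathbb C\chi$. So $\chi=0$, and $\mathfrak r$ is unimodular. As in the preceding proof, $\mathfrak r$ inherits condition 3), and it is abelian by Corollary 4.1. ∎

*Remark 5.1.*- The smallest non-reductive quadratic example is the oscillator algebra. It has a basis $u_0,u_+,u_-,u_\infty$ with non-zero brackets $[u_0,u_\pm]=\pm u_\pm$ and $[u_+,u_-]=u_\infty$. Here $\dim H_{rel}^4(4)=1$ and $H_{rel}^{-4}(4)=0$. Perfect examples are the algebras $\mathfrak s\otimes\mathbb C[\epsilon]/(\epsilon^2)$ with $\mathfrak s$ simple.

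*Remark 5.2.*- In [P] the differential is split as $d=d_1+d_2$, where $d_1$ adds a factor $\lambda$ and $d_2$ removes a factor $b$. This is not the splitting used in the proof of Theorem 5.1. For non-abelian unimodular $\mathfrak g$ we have $d_1\bar\omega=0$ and $d_2\bar\omega\ne0$. The vector $d_2\bar\omega$ contains no $\lambda$, so it is not $d_1$-exact. Thus, unlike the Frölicher spectral sequence of a compact Kähler manifold, the spectral sequence of $(d_1,d_2)$ does not degenerate at the first term, even for simple $\mathfrak g$.

## 6. An action of $\mathcal D$ on the absolute cohomology

Let $\mathbb C[\mathfrak g]$ be the algebra of polynomial functions on $\mathfrak g$, with the adjoint action. For the facts about algebraic groups and Cartan subalgebras used below, see [Bo, §§7, 12] and [Bou, Ch. VII].

**Lemma 6.1.**- *Let $\mathfrak g$ be quadratic and not semisimple. There is a $1$-cocycle $\alpha:\mathfrak g\to\mathbb C[\mathfrak g]$ such that the polynomial $v\mapsto\alpha(v)(v)$ is non-zero.*

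*Proof.*- If $\mathfrak g\ne[\mathfrak g,\mathfrak g]$, take a non-zero character of $\mathfrak g$.

Suppose that $\mathfrak g$ is perfect. Its centre $[\mathfrak g,\mathfrak g]^\perp$ is zero. A perfect linear Lie algebra is algebraic, so $\mathfrak g\cong\operatorname{ad}\mathfrak g$ is the Lie algebra of a connected algebraic group $G$. The radical $\mathfrak n\ne0$ of $\mathfrak g$ is the Lie algebra of the unipotent radical of $G$.

The ideal $\mathfrak n\cap\mathfrak n^\perp$ is non-zero, since otherwise $\mathfrak n$ would be a direct summand of $\mathfrak g$, and hence perfect. It is a submodule of $\mathfrak n^\perp\cong(\mathfrak g/\mathfrak n)^*$, and $\mathfrak g/\mathfrak n$ is semisimple. It therefore contains a non-zero vector fixed by a maximal torus $S$ of $G$. So the Cartan subgroup $C=Z_G(S)$ is the product of $S$ and a non-trivial unipotent group. Choose a non-zero homomorphism $\psi:C\to\mathbb G_a$, with differential $\psi'$.

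The set $\mathfrak g^\circ$ of regular elements is the non-vanishing locus of an invariant polynomial $R$. Put $\mathfrak c^\circ=\operatorname{Lie}C\cap\mathfrak g^\circ$. All Cartan subalgebras are conjugate to $\operatorname{Lie}C$, and each regular element lies in exactly one. Hence

$$Y=G\times^C\mathfrak c^\circ\longrightarrow\mathfrak g^\circ,\qquad[g,v]\mapsto\operatorname{Ad}(g)v,$$

is a Galois covering with the finite group $N_G(C)/C$. In particular, $Y$ is affine.

It follows that the $G$-equivariant $\mathbb G_a$-torsor $G\times^{\ker\psi}\mathfrak c^\circ\to Y$ is trivial as a torsor. Let $\Phi$ be the fibre coordinate of a trivialization. For $u\in\mathfrak g$ the function $\tilde\alpha(u)=u\cdot\Phi$ is constant along the fibres. Thus $\tilde\alpha$ is a $1$-cocycle with values in $\mathbb C[Y]$.

The one-parameter group $\exp(t\operatorname{Ad}(g)v)$ moves the point $[g,v]$ of the torsor along its fibre, by $t\psi'(v)$. Therefore

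$$\tilde\alpha(\operatorname{Ad}(g)v)([g,v])=-\varphi([g,v]),\qquad\text{where }\varphi([g,v])=\psi'(v).$$

The function $\varphi$ is non-zero and $G$-invariant. Let $\operatorname{Tr}:\mathbb C[Y]\to\mathbb C[\mathfrak g^\circ]$ be the sum over the fibres. By Newton's identities, $\operatorname{Tr}\varphi^a\ne0$ for some $a\ge1$. For large $n$, the cocycle

$$\alpha=R^n\operatorname{Tr}(\varphi^{a-1}\tilde\alpha)$$

has polynomial values. The function $v\mapsto\alpha(v)(v)$ equals $-R^n\operatorname{Tr}\varphi^a$, which is non-zero. ∎

**Theorem 6.1.**- *Let $\mathfrak g$ be quadratic. The $N=4$ action on $H_{abs}$ extends to $\mathcal D$ if and only if $\mathfrak g$ is semisimple.*

*Proof.*- Let $\mathfrak g$ be semisimple. An invariant form $\eta\in(\Lambda\mathfrak g^*)^{\mathfrak g}$ defines a cocycle $\eta(c_0)\mathbf 1$ of weight zero, which we also denote by $\eta$. We get a map of complexes

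$$(\Lambda\mathfrak g^*)^{\mathfrak g}\otimes W_{rel}\longrightarrow W,\qquad\eta\otimes w\mapsto\eta_{(-1)}w.\tag{6.1}$$

Filter both sides by the degree in $V$. The filtration is finite in each weight. By (2.4), the associated graded differential is zero on the left and $d_{CE}$ on the right. The associated graded map is $\eta\otimes w\mapsto\eta(c_0)w$. For semisimple $\mathfrak g$ it identifies $(\Lambda\mathfrak g^*)^{\mathfrak g}\otimes V^{\mathfrak g}$ with $H^*(\mathfrak g,V)$. So (6.1) induces an isomorphism

$$H^*(\mathfrak g)\otimes H_{rel}\cong H_{abs}.\tag{6.2}$$

We claim that the $N=4$ SCA acts only on the second factor. It suffices to consider the odd fields, which generate it. The fields $x$ and $p$ supercommute with $c$. The cocycles $h_{(n)}\eta$ and $y_{(n)}\eta$ have weight $\frac12-n$, so they vanish for $n>0$.

For $n=0$ they lie in $W(\frac12)$. This is the Chevalley–Eilenberg complex with coefficients in $\mathfrak g\oplus\mathfrak g^*$, and it is acyclic. By the commutator formula, $h(z)$ and $y(z)$ supercommute with $\eta_{(-1)}$ on $H_{abs}$. The claim follows, and Theorem 5.1 provides the action of $\mathcal D$.

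Conversely, suppose that the action extends. As in the proof of Theorem 5.2, we obtain an operator $\mathbf F'$ which preserves weight and charge and satisfies $[\mathbf F',x_{-1/2}]=h_{-1/2}$.

The part of $W$ on which $\Delta=m/2$ is generated by $c_0$ and $\gamma_{-1/2}$. It is the Chevalley–Eilenberg complex with coefficients in $\mathbb C[\mathfrak g]$. On it,

$$x_{-1/2}=0,\qquad h_{-1/2}=\gamma_{j,-1/2}\,b_{j,0}.$$

The summand $H^*(\mathfrak g,\mathbb C[\mathfrak g])$ of $H_{abs}$ is preserved by $\mathbf F'$. So $h_{-1/2}$ vanishes on it. But $h_{-1/2}$ sends the class of a $1$-cocycle $\alpha$ to the polynomial $\alpha(v)(v)\in H^0(\mathfrak g,\mathbb C[\mathfrak g])$. By Lemma 6.1, $\mathfrak g$ is semisimple. ∎

## 7. The Lefschetz theorem for an arbitrary quadratic Lie algebra

We recall Mathieu's filtration, [M] (see also [H, §2]). Let $U$ be a finite-dimensional graded vector space with an operator $\mathbf E$ of degree $2$. It is a direct sum of *strings*, that is, graded Jordan blocks. If the lowest and highest degrees of a string are $i_1$ and $i_2$, we call $(i_1+i_2)/2$ its *centre*. Let $M_aU$ be the sum of the strings with centre at most $a$.

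A non-zero homomorphism from a string with extreme degrees $i_1,i_2$ to one with extreme degrees $i_1',i_2'$ requires $i_1'\le i_1$ and $i_2'\le i_2$. Hence $M$ does not depend on the decomposition, and it is preserved by all graded maps commuting with $\mathbf E$. By the Clebsch–Gordan formula, a tensor product of strings with centres $a$ and $a'$ is a sum of strings with centre $a+a'$.

We apply this to each weight space of the cohomology, with the operator $\mathbf E$ of Section 3.

**Theorem 7.1.**- *Let $\mathfrak g$ be any quadratic Lie algebra, and let $H$ be $H_{abs}$ or $H_{rel}$.*

*1) We have $(M_aH)_{(n)}(M_{a'}H)\subset M_{a+a'}H$, and the $N=4$ SCA preserves each $M_aH$.*

*2) For all $a$ and all $i\ge0$, the map $\mathbf E^i:\operatorname{gr}_aH^{a-i}\to\operatorname{gr}_aH^{a+i}$ is bijective.*

*3) The $N=4$ action on the vertex superalgebra $\operatorname{gr}H$ extends to $\mathcal D$, and $\mathfrak{sl}(2)$ acts by derivations.*

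*Proof.*- Since $\mathbf E$ is a derivation, each product

$$H(\Delta)\otimes H(\Delta')\longrightarrow H(\Delta+\Delta'-n-1)$$

commutes with it. This gives the inclusion in 1).

Let $U_0\subset W_{rel}$ be the span of $\mathbf 1$ and the eight cocycles (3.1), (3.2). It is an $\mathfrak{sl}(2)$-module with $\mathbf H$ equal to the degree, so its strings have centre zero. Its image in $H$ therefore lies in $M_0H$. This completes the proof of 1). Statement 2) holds by construction.

Let $\mathbf H$ act on $\operatorname{gr}_aH$ as the degree minus $a$. By 2), there is a unique $\mathbf F$ which completes $\mathbf E$ and $\mathbf H$ to an $\mathfrak{sl}(2)$-triple on each weight space.

A map of finite-dimensional $\mathfrak{sl}(2)$-modules which commutes with $\mathbf E$ and $\mathbf H$ also commutes with $\mathbf F$. Applied to the products of $\operatorname{gr}H$, this shows that $\mathbf F$ is a derivation. Applied to $U_0\to\operatorname{gr}_0H$, it shows that $\mathbf F$ acts on the $N=4$ generators as it does in $V$. The relations of $\mathcal D$ now follow from $[\mathbf F,w_{(n)}]=(\mathbf Fw)_{(n)}$ and the same formulas for $\mathbf E$ and $\mathbf H$. ∎

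**Corollary 7.1.**- *Let $\mathfrak g$ be quadratic. If $\mathfrak g$ is reductive, then $H_{rel}=\operatorname{gr}_0H_{rel}$. Otherwise $H_{rel}$ is not isomorphic to $\operatorname{gr}H_{rel}$ as a module over the $N=4$ SCA.*

*Proof.*- The first statement is condition 4) of Theorem 5.2. An isomorphism with $\operatorname{gr}H_{rel}$ would give an extension of the $N=4$ action to $\mathcal D$. By the same theorem, this forces $\mathfrak g$ to be reductive. ∎
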